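# The three double-tail invariant measures of the Dyck shift: a proof by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyerovitch proved that the two-sided Dyck shift has exactly three ergodic double-tail invariant probabilities. All three are shift invariant, and one has less than maximal entropy. We give a short, self-contained proof. Each of the three difficult steps of the original argument is replaced by a reflection or a reversal of a word.

## 1. The theorem and its history

Fix $m\ge2$. Call $\alpha_1,\dots,\alpha_m$ *openings* and $\beta_1,\dots,\beta_m$ *closings*, and call the index of a letter its *colour*. A word is *admissible* if it is nonzero under the relations $\alpha_i\beta_i=1$ and $\alpha_i\beta_j=0$ for $i\ne j$. The *Dyck shift* $X$ is the set of bi-infinite sequences whose finite subwords are all admissible.

Write $x\sim y$ if $x,y\in X$ differ at only finitely many sites. A *holonomy* is a Borel injection $g$ from a Borel subset of $X$ into $X$ such that $gx\sim x$ for every $x$ in its domain. A Borel probability $\mu$ is *double-tail invariant*, or simply *invariant*, if $\mu(gA)=\mu(A)$ for every holonomy $g:A\to X$. Shift invariance is not assumed. A set is *saturated* if it is a union of $\sim$-classes, and $\mu$ is *ergodic* if every saturated Borel set has measure $0$ or $1$.

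**Theorem** (Meyerovitch [3, 4]). *There are exactly three ergodic invariant probabilities $\mu_+,\mu_-,\mu_0$ on $X$, and every invariant probability is a convex combination of them. All three are shift invariant, and*
$$h(\mu_0)=\log 2+\tfrac12\log m\;<\;\log(m+1)=h(\mu_\pm)=h_{\rm top}(X).$$

**Previous work.** Krieger [2] constructed $\mu_\pm$ and proved that they are the only shift-ergodic measures of maximal entropy. The theorem was proved in [3] and published in [4], together with its one-sided counterpart. The later paper [5] supplements it with a restricted Lanford–Ruelle theorem. I know of no proof of the classification other than that of [3, 4].

**What is new.** The statement is not new. The contribution is a simpler argument for each of the three difficult steps.

1. *Invariance of $\mu_0$.* The original proof computes all cylinder probabilities and checks a special family of holonomies. It then discards a null set of points with eventually periodic colours and shows that the family generates $\sim$ on the rest. Here we note that a replacement of words multiplies $\mu_0$ by some power $m^{-c}$ and, by mirror symmetry, also by $m^{c}$ (Section 3).

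2. *Excluding points whose height is bounded below.* The original proof reduces this to the one-sided classification. That in turn needs an estimate with the Catalan generating function in one case and a separate counting argument in another. Here one reflection and the Borel–Cantelli lemma cover all cases (Section 4).

3. *Uniqueness of $\mu_0$.* The original proof uses ratio limits of Catalan numbers and decomposes cylinders into minimal balanced extensions. Here we write one excursion backwards (Section 5).

I retain Krieger's code and Meyerovitch's way of applying it to $\mu_\pm$, namely case (i) of Lemma 3 and its use. The product measure $\lambda_0$ below appears in a remark on entropy in [4]. Reflecting and reversing paths are classical devices for random walks [1, Chapter III].

The only outside facts used are the strong law of large numbers, recurrence of simple random walk, the first Borel–Cantelli lemma, and basic properties of entropy.

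## 2. Heights, the mirror, and the three measures

**Heights.** The *height* $H$ of a sequence $x$ is defined by $H_0=0$ and $H_{k+1}-H_k=+1$ or $-1$, according as $x_k$ is an opening or a closing. Finite words have height paths in the same way. Sites $i<j$ are *partners* if
$$H_i=H_{j+1}<H_l\qquad\text{for all } i<l\le j .$$
So the partner of a closing at $j$ is the largest $i<j$ with $H_i\le H_{j+1}$, if there is one. The partner of an opening at $i$ is the least $j>i$ with $H_{j+1}\le H_i$, if there is one.

Partners are exactly the pairs that meet when one repeatedly deletes an opening immediately followed by a closing. Hence a word is admissible, or a sequence lies in $X$, if and only if partners always have the same colour.

Put
$$L=\{x\in X:\inf_{n\le0}H_n=-\infty\},\qquad R=\{x\in X:\inf_{n\ge0}H_n=-\infty\}.$$
On $L$ every closing has a partner, and on $R$ every opening has one. Both sets are saturated, since changing finitely many letters changes $H$ by a bounded amount. Thus $X$ is the disjoint union of four saturated sets:
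$$X_+=L\setminus R,\qquad X_-=R\setminus L,\qquad X_0=L\cap R,\qquad Z=X\setminus(L\cup R).$$

**The mirror.** The *mirror image* $w^*$ of a word $w$ is obtained by reading $w$ backwards and exchanging $\alpha_i\leftrightarrow\beta_i$. This reflects the height path in a vertical line and preserves admissibility. Define $x^*$ for $x\in X$ in the same way, sending site $k$ to $-1-k$. The mirror preserves $\sim$, exchanges $L$ and $R$, and conjugates the shift to its inverse.

**Krieger's code.** Let $\Omega=\{\alpha_1,\dots,\alpha_m,\beta\}^{\mathbb Z}$, and let $\pi:X\to\Omega$ erase the colours of the closings. Define $\Omega_L,\Omega_+,\Omega_0\subset\Omega$ by the same height conditions as $L,X_+,X_0$. Then $\pi:L\to\Omega_L$ is a Borel isomorphism that commutes with the shift. Its inverse $D$ gives each closing the colour of its partner.

**The measures.** Define two product measures on $\Omega$:

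- $\lambda_+$ gives every letter probability $1/(m+1)$. The height is a random walk with positive drift, so $\lambda_+(\Omega_+)=1$.
- $\lambda_0$ gives $\beta$ probability $1/2$ and each $\alpha_i$ probability $1/(2m)$. The height is a simple symmetric random walk, so $\lambda_0(\Omega_0)=1$.

Let $\mu_+=D_*\lambda_+$ and $\mu_0=D_*\lambda_0$, and let $\mu_-$ be the mirror image of $\mu_+$. These measures are carried by $X_+$, $X_0$ and $X_-$ respectively.

To sample $\mu_0$, toss a fair coin at each site to choose between opening and closing, and then give each pair of partners an independent uniform colour. This is the measure $\tilde\mu$ of [3]. The description shows that **$\mu_0$ is its own mirror image**.

## 3. The three measures are invariant

**Lemma 1.** *The measures $\mu_+,\mu_-,\mu_0$ are invariant.*

*Proof.* The domain of a holonomy splits into countably many Borel sets, on each of which the holonomy replaces a fixed word $w$ by a fixed word $w'$ on a fixed finite interval $I$. So it suffices to treat one such replacement $g:A\to X$. Let $c$ be the number of openings in $w'$ minus the number in $w$.

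Since $L$ is saturated, there is a single set $B$ of configurations outside $I$ such that
$$\pi(A\cap L)=\{\pi w\}\times B,\qquad \pi(gA\cap L)=\{\pi w'\}\times B .$$
Evaluating the product measures $\lambda_+$ and $\lambda_0$ on these sets gives
$$\mu_+(gA)=\mu_+(A),\qquad \mu_0(gA)=m^{-c}\mu_0(A).\tag{1}$$
So $\mu_+$ is invariant, and hence so is $\mu_-$.

Now apply (1) to the mirrored replacement $A^*\to(gA)^*$. It replaces $w^*$ by $(w')^*$, so it changes the number of openings by $-c$. As $\mu_0$ is its own mirror image, we obtain
$$\mu_0(gA)=m^{c}\mu_0(A).$$
Multiplying the two formulas for $\mu_0(gA)$ gives $\mu_0(gA)^2=\mu_0(A)^2$. ∎

## 4. The height has no minimum

**Lemma 2.** *Every invariant probability $\mu$ satisfies $\mu(Z)=0$.*

*Proof.* On $Z$ the height is bounded below, so it attains its minimum. It therefore suffices to show, for each fixed $k$, that the set
$$G=\{x\in X: H_j\ge H_k\text{ for all }j\}$$
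is null. For $n>k$ put
$$G_n=\{x\in G: H_j\ge H_n\text{ for all }j\ge n\}.$$
Every $x\in G$ lies in infinitely many $G_n$: for any $N>k$, take an $n$ that minimizes $H$ on $[N,\infty)$.

Let $x\in G_n$. Every opening in $(-\infty,k)$ has a partner in $(-\infty,k)$, and every closing in $[n,\infty)$ has a partner in $[n,\infty)$. This remains true whatever we write on $[k,n)$, so no pair of partners can join two of these three intervals. We may therefore write any admissible word on $[k,n)$ and remain in $X$.

Put $v=x_k\cdots x_{n-2}$ (empty if $n=k+1$), and write $v^*\beta_1$ on $[k,n)$. The path of $v$ never goes below its initial height, so the path of $v^*$ never goes below its final height. The last letter $\beta_1$ thus steps strictly below the whole path of $v^*$. In particular it has no partner in $v^*$, so $v^*\beta_1$ is admissible. The new height is at least its value at $k$ to the left of $k$, and at least its value at $n$ to the right of $n$. Hence the new point belongs to
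$$F_n=\{y\in X:\text{the height of $y$ attains its global minimum for the first time at }n\}.$$

For each of the $2m$ values of the discarded letter $x_{n-1}$, this map is injective and so is a holonomy. Thus $\mu(G_n)\le 2m\,\mu(F_n)$. The sets $F_n$ are disjoint, so $\sum_{n>k}\mu(G_n)\le 2m$. By Borel–Cantelli, $\mu(G)=0$. ∎

## 5. Uniqueness on $X_+$, $X_-$ and $X_0$

We first check that certain finite changes of the code are finite changes in $X$.

**Lemma 3.** *Let $\omega,\omega'\in\Omega_L$ agree outside a finite interval $[s,t)$. Suppose that either*

(i) *$\omega\in\Omega_+$, or*

(ii) *$\omega$ and $\omega'$ have equally many openings in $[s,t)$.*

*Then $D\omega\sim D\omega'$.*

*Proof.* Outside $[s,t)$, only the colours of closings can differ. A closing to the left of $s$ gets the same colour in both sequences, and so does a closing whose partner lies in $[t,\infty)$. Every other closing at a site $j\ge t$ steps to a record low, meaning that $H_{j+1}<H_l$ for all $t\le l\le j$.

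In case (i) there are only finitely many record lows.

In case (ii), add a constant to one of the two height functions so that they agree on $(-\infty,s]\cup[t,\infty)$. All but finitely many record lows $H_{j+1}$ lie strictly below both paths on $[s,t]$. For such $j$, the partner in both sequences is the largest $i<s$ with $H_i\le H_{j+1}$. So $j$ gets the same colour in both. ∎

**Lemma 4.** *For each $e\in\{+,-,0\}$, an invariant probability $\mu$ carried by $X_e$ equals $\mu_e$.*

*Proof.* By mirror symmetry we may assume $e\in\{+,0\}$. Put $\lambda=\pi_*\mu$. Since $\mu=D_*\lambda$, we must show that $\lambda=\lambda_e$. If a Borel injection $f$ between subsets of $\Omega_e$ changes each point as in Lemma 3, then $D\circ f\circ\pi$ is a holonomy. Therefore $f$ preserves $\lambda$.

*The case $e=+$.* Replacing any word by any other word on the same interval keeps a point in $\Omega_+$, and preserves $\lambda$ by (i). So all cylinders on a given interval have equal measure, and $\lambda=\lambda_+$.

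*The case $e=0$.* Fix a site $n$. Let $O$ and $C$ be the sets of $\omega\in\Omega_0$ that have an opening and a closing at $n$, respectively. In either case $n$ has a partner. Let $f$ write backwards the letters from $n$ to its partner, inclusive, this time *without* exchanging openings and closings. For example,
$$\alpha_1\alpha_2\beta\beta\ \longmapsto\ \beta\beta\alpha_2\alpha_1 .$$
This is a change of type (ii). It maps $O$ into $C$ and $C$ into $O$.

Between its endpoints, the height path of the segment originally lay strictly above their common height. After reversal it lies strictly below. So the segment can be recovered from $f\omega$:

- if $\omega\in O$, its path runs from time $n$ to the next time at the same height;
- if $\omega\in C$, its path runs to time $n+1$ from the previous time at the same height.

Hence $f$ is injective on each of $O$ and $C$, and both restrictions preserve $\lambda$.

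Let $B$ be any event determined by the coordinates to the left of $n$. On $O$, the map $f$ does not change these coordinates. Therefore
$$\lambda(B\cap O)\le\lambda(B\cap C),\qquad \lambda(B^c\cap O)\le\lambda(B^c\cap C),\qquad \lambda(C)\le\lambda(O).$$
The first two inequalities add up to the reverse of the third, so all three are equalities. Thus $\lambda(B\cap O)=\lambda(B\cap C)=\lambda(B)/2$.

Changing the colour of an opening at $n$ is also of type (ii). It follows that
$$\lambda(B\cap\{\omega_n=\beta\})=\frac{\lambda(B)}2,\qquad \lambda(B\cap\{\omega_n=\alpha_i\})=\frac{\lambda(B)}{2m}.$$
This holds for every $n$, so induction on the length of a cylinder gives $\lambda=\lambda_0$. ∎

## 6. Proof of the theorem

**Classification.** Conditioning an invariant probability on a saturated set of positive measure gives an invariant probability. So by Lemmas 2 and 4, every invariant probability $\mu$ satisfies
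$$\mu=\mu(X_+)\,\mu_++\mu(X_-)\,\mu_-+\mu(X_0)\,\mu_0 .$$
If $\mu$ is ergodic, one of the coefficients is $1$.

Conversely, each $\mu_e$ is invariant by Lemma 1. If $A$ is a saturated Borel set with $\mu_e(A)>0$, then $\mu_e(\,\cdot\mid A)=\mu_e$ by Lemma 4, so $\mu_e(A)=1$. Thus the three measures are ergodic. They are distinct because they are carried by disjoint sets.

**Entropy.** The map $D$ is a Borel isomorphism commuting with the shift. So $\mu_+$ and $\mu_0$ are shift invariant and have the entropies of the Bernoulli measures $\lambda_+$ and $\lambda_0$:
$$h(\mu_+)=\log(m+1),\qquad h(\mu_0)=\tfrac12\log2+\tfrac12\log(2m)=\log2+\tfrac12\log m.$$
By mirror symmetry, $\mu_-$ is shift invariant and $h(\mu_-)=h(\mu_+)$. The inequality $h(\mu_0)<h(\mu_+)$ holds because $2\sqrt m<m+1$ for $m\ge2$.

Finally, cut an admissible word of length $n$ at a lowest point of its path. In the left piece every opening has a partner, and in the right piece every closing has one. No information is lost by erasing the colours of these letters, which leaves each piece written in an alphabet of size $m+1$. So there are at most $(n+1)(m+1)^n$ admissible words of length $n$. Hence
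$$h_{\rm top}(X)\le\log(m+1)=h(\mu_\pm)\le h_{\rm top}(X).$$
This completes the proof. ∎
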